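\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Steering in a Gaussian Greenberger-Horne-Zeilinger state with arbitrary measurements: a noise tolerance independent of loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einstein-Podolsky-Rosen steering of Gaussian states is usually tested with Gaussian measurements. Under that restriction no mode of the tripartite Greenberger-Horne-Zeilinger (GHZ) state steers another, and 50\% loss makes collective steering one-way. Non-Gaussian measurements are known to overcome pure loss, but the pairs containing the attenuated GHZ mode also carry thermal noise. We describe a two-mode Gaussian state by a symmetric noise parameter $\zeta$, with entanglement exactly for $\zeta<1$, and prove that every state with $\zeta\le10^{-4}$ is steerable in both directions without postselection. Steering therefore survives a fixed input-referred excess noise at arbitrarily high loss, which is optimal up to the constant. For $\zeta<1/2$, local filters bring a single copy arbitrarily close to a Bell state. For pure loss with transmissivity $\tau$, exactly $\lfloor1/\tau\rfloor+1$ settings are needed, which proves a conjecture of Mehboudi, Rezaeinia and Rahimi-Keshari. We apply these results to the lossy GHZ state.
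\end{abstract}

\maketitle

\section{INTRODUCTION}

Alice steers Bob when the conditional states that her measurements prepare for him have no local-hidden-state model \cite{WJD,Review}. This certifies entanglement without trust in her devices and underlies one-sided device-independent key distribution \cite{Branciard}. For optical networks, the basic question is how much loss and noise steering can withstand.

Deng \emph{et al.} \cite{Deng} examined this question for a continuous-variable Greenberger-Horne-Zeilinger (GHZ) state with one mode attenuated to transmissivity $\eta$. With Gaussian measurements they found no steering between single modes, as required by the monogamy relation of Ref.~\cite{Reid}. They also found that the attenuated mode ceases to steer the other two at $\eta\le1/2$.

Such statements depend on the allowed measurements. Non-Gaussian measurements reveal steering somewhat below half transmission and can violate Gaussian monogamy \cite{Ji,Wollmann}. Mehboudi, Rezaeinia and Rahimi-Keshari \cite{MRR} proved that pure loss with transmissivity $\tau>0$ never destroys steering, using $k$ settings with $k!>\tau^{1-k}$. They conjectured that $n+1$ displaced on-off detections suffice for $\tau\ge1/n$, and their numerics for small $k$ point to the threshold $1/k$. That threshold is known for an inefficient single-photon detector \cite{Bennet,OneClick}, which is a different channel. Chakrabarty \cite{Chak} recently bounded the number of parties that can steer a Gaussian node with $k$ settings, and attained the bound for $k=2$ and numerically for $k=3$.

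Less is known in the presence of noise. Suppose that the channel also adds $\nu$ thermal photons. Entanglement survives if $\nu<\tau$, whereas Gaussian steering needs $\tau>1/2+\nu$. The results of Refs.~\cite{Lami,RK,Masini} exclude steering for restricted numbers or classes of measurements. The argument of Ref.~\cite{MRR} uses outcomes of probability exactly zero, which noise removes. To our knowledge, steering with $\nu/\tau$ fixed and positive has not been established for $\tau\to0$.

Here we prove it for $\nu\le10^{-4}\tau$. This follows from our main result, a sufficient condition for two-way steering of a general two-mode Gaussian state. We also show that much noisier states can be purified from one copy, and we find the exact number of settings for pure loss. All results are analytical.

Section II reduces the bipartitions of the GHZ state to one-mode channels. Section III constructs the vectors on which the tests are based. The steering results are proved and discussed in Sec.~IV, and Sec.~V concludes.

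\section{THE TRIPARTITE GHZ STATE AND ITS CHANNELS}

We set the vacuum variance to one and write $\Omega$ for the symplectic form. Let Alice and Bob share a two-mode Gaussian state with covariance matrix
\begin{equation}
\sigma=\begin{pmatrix}\sigma_1&\sigma_{12}\\ \sigma_{12}^{T}&\sigma_2\end{pmatrix},\qquad \det\sigma_{12}<0 .
\end{equation}
States with $\det\sigma_{12}\ge0$ are separable \cite{Simon} and are excluded throughout. We use two local invariants,
\begin{equation}
\tau=\frac{|\det\sigma_{12}|}{\det\sigma_2-1},\qquad
\zeta=\frac{\det(\sigma+i\Omega)}{4|\det\sigma_{12}|}.
\label{inv}
\end{equation}
The second is unchanged when the parties are exchanged.

Their meaning follows from the standard channel representation \cite{Holevo,Kiukas}. Bring $\sigma_2$ to $bI$ with $b>1$, and put $X=\sigma_{12}\,\mathrm{diag}(1,-1)/\sqrt{b^2-1}$ and $Y=\sigma_1-bXX^T$. The state is a two-mode squeezed vacuum whose first mode has passed through $V\mapsto XVX^T+Y$, with $\det X=\tau$. The Schur complement of Bob's block in $\sigma+i\Omega$ is $Y+i(1-\tau)\Omega\ge0$. Defining $\nu$ by $\sqrt{\det Y}=1-\tau+2\nu$, we obtain
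\begin{equation}
\zeta=\frac{\det Y-(1-\tau)^2}{4\tau}=\frac{\nu(1+\nu-\tau)}{\tau}.
\label{zeta}
\end{equation}
In the same way, the partial-transpose criterion \cite{Simon} says that the state is entangled iff $\sqrt{\det Y}<1+\tau$, that is, iff $\zeta<1$. The criterion of Ref.~\cite{WJD} says that Alice steers Bob with Gaussian measurements iff $\sqrt{\det Y}<\tau$, that is, iff $\tau>1/2+\nu$.

If $Y>0$, which can fail only at $\tau=1$, a Gaussian unitary of Alice makes $Y$ a multiple of $I$. Absorbing the symplectic matrix $X/\sqrt\tau$ into the input gives
\begin{equation}
\rho=(\N\otimes\mathrm{id})(\ket\Psi\bra\Psi).
\label{form}
\end{equation}
Here $\Psi$ is a pure Gaussian state of full Schmidt rank, and $\N$ is the channel $V\mapsto\tau V+(1-\tau+2\nu)I$.

For such a state, Alice's measurements steer Bob iff their images under the adjoint $\N^\dagger$ are not jointly measurable \cite{Kiukas}. Thus finitely many binary measurements $\{Q_x,1-Q_x\}$ fail to steer iff there is a positive operator-valued measure $\{M_S\}$, indexed by sets $S$ of settings, with
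\begin{equation}
\N^\dagger(Q_x)=\sum_{S\ni x}M_S\quad\text{for all }x.
\label{parent}
\end{equation}

We use the ideal GHZ state of Ref.~\cite{Deng}, with squeezing $r>0$. Its covariance matrix is invariant under permutations of the modes $A,B,C$, with blocks
\begin{align}
\sigma_A&=\tfrac13\,\mathrm{diag}(e^{2r}+2e^{-2r},\,2e^{2r}+e^{-2r}),\notag\\
\sigma_{AB}&=\mathrm{diag}(f,-f),\qquad f=\tfrac23\sinh2r .
\end{align}
Loss with $0<\eta\le1$ turns $A$ into $A'$.

The mode $(\hat B-\hat C)/\sqrt2$ is an independent squeezed vacuum, and $(\hat B+\hat C)/\sqrt2$ purifies $A$. Hence $A'\to BC$ is a pure-loss channel with $\tau=\eta$. By the same decomposition, the channel between two unattenuated modes is a balanced beam splitter with a squeezed vacuum at its other port. It has $\tau=1/2$ and $Y=\frac12\mathrm{diag}(e^{-2r},e^{2r})$, so $\zeta=0$. For $A'\to B$ the additional loss gives $\tau=\eta/2$ and
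\begin{equation}
Y=\tfrac\eta2\,\mathrm{diag}(e^{-2r},e^{2r})+(1-\eta)I .
\end{equation}
For $B\to A'$ we use Eq.~(\ref{inv}) with $|\det\sigma_{A'B}|=\eta f^2$ and $\det\sigma_{A'}-1=2\eta^2f^2+4\eta(1-\eta)\sinh^2r$. Table~\ref{tab} collects the results. For $\eta<1$ the pairs containing $A'$ are noisy, although only vacuum enters the lossy link.

\begin{table}[b]
\caption{Channel parameters of the GHZ state. Modes $B$ and $C$ may be interchanged.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Direction&$\tau$&$\zeta$\\ \hline
$A'\to BC$&$\eta$&$0$\\
$B\to C$&$1/2$&$0$\\
$A'\to B$&$\eta/2$&$(1-\eta)\sinh^2r$\\
$B\to A'$&$\left[2\eta+\frac{9(1-\eta)}{4\cosh^2r}\right]^{-1}$&$(1-\eta)\sinh^2r$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{DETAILS OF THE CONSTRUCTION}

We now construct input and output vectors between which every Kraus operator of $\N$ acts almost as a multiple of the identity.

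Put $g=1+\nu$, $u=\nu/g$, $v=1-\tau/g$ and $\lambda=\sqrt\tau/g$. The channel is pure loss $\tau/g$ followed by quantum-limited amplification $g$. Its Kraus operators are \cite{Ivan}
\begin{equation}
K_\kappa=\sqrt{\frac{u^jv^l}{g\,j!\,l!}}\;\hat a^{\dagger j}\lambda^{\hat n}\hat a^l,\qquad \kappa=(j,l),
\label{kraus}
\end{equation}
and $uv/\lambda^2=\zeta$. We abbreviate $\kappa=(0,0)$ by $\kappa=0$.

We work in the Bargmann representation, where $\ket n=w^n/\sqrt{n!}$, $\hat a^\dagger=w$ and $\hat a=\partial_w$. Fix $t>0$ with $t^2\ge\zeta$. Choose $\alpha,\beta>0$ with $\alpha\beta\lambda=1$, $u\alpha^2\le t$ and $v\beta^2\le t$. For $v>0$ we take $\beta^2=t/v$, and for $v=0$ any large $\beta$ will do. Filtering before and after the channel, as in noiseless loss suppression \cite{Micuda}, gives
\begin{equation}
\alpha^{\hat n}K_\kappa\beta^{\hat n}=\frac{c_\kappa}{\sqrt g}W_\kappa,\qquad
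W_\kappa=\frac{t^{(j+l)/2}}{\sqrt{j!\,l!}}\,w^j\partial_w^l ,
\end{equation}
with $0\le c_\kappa\le1$ and $c_0=1$.

For a polynomial $p(s)=\sum_qp_qs^q$ and an entire function $F(w)=\sum_nF_nw^n$, define
\begin{equation}
\langle p,F\rangle=\sum_q2^qq!\,p_qF_{2q},\quad
T(p,F)=\big(\langle p,W_\kappa F\rangle\big)_\kappa .
\end{equation}
Then $\langle p,e^{aw^2/2}\rangle=p(a)$. We measure $T$ in the $\ell^2$ norm. The vector $T(1,1)$ has components $\delta_{\kappa0}$.

Let $\bra{p^\alpha}$ be the functional $F\mapsto\langle p,\alpha^{\hat n}F\rangle$, which involves finitely many Fock states, and let $\ket{F^\beta}=\beta^{\hat n}F$. Whenever the latter is normalizable,
\begin{equation}
\sqrt g\,\bra{p^\alpha}K_\kappa\ket{F^\beta}=c_\kappa T_\kappa(p,F).
\label{element}
\end{equation}

The key observation is that the noise moves the squeezing parameter $a$ only within a disk. Write $\widetilde p(a)=T(p,e^{aw^2/2})$.

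\medskip\noindent\textbf{Lemma 1.} \emph{For $|a|<1/t$ let}
\begin{equation}
a'=\frac{a}{1-t^2|a|^2},\qquad \varrho=t+\frac{t|a|^2}{1-t^2|a|^2}.
\end{equation}
\emph{For every $\varrho'>\varrho$ and every polynomial $p$,}
\begin{equation}
\|\widetilde p(a)\|\le C\max_{|s-a'|\le\varrho'}|p(s)|,
\label{local}
\end{equation}
\emph{where $C=e(1-t^2|a|^2)^{-1/4}\sum_{q\ge0}\sqrt{q+1}\,(\varrho/\varrho')^q$.}

\emph{Proof.} Let $F=e^{aw^2/2}$, $\Gamma(w)=(W_\kappa F(w))_\kappa$ and $y=w^2/2$. Then
\begin{align}
\|\Gamma(w)\|^2&=e^{t|w|^2}\int\frac{d^2z}{\pi t}\,e^{-|z|^2/t}|F(w+z)|^2\notag\\
&=C_1^2\exp\big[2\,\mathrm{Re}(a'y)+2\varrho|y|\big],
\end{align}
where $C_1=(1-t^2|a|^2)^{-1/4}$. The first line follows by expanding $F(w+z)$ in $z$, and the second is a Gaussian integral.

The even part of $\Gamma$ is therefore $e^{a'y}H(y)$, where $H$ is entire and $\|H(y)\|\le C_1e^{\varrho|y|}$. As usual for functions of exponential type, Cauchy's estimate on $|y|=q/\varrho$ and Stirling's bound give $\|H^{(q)}(0)\|\le eC_1\sqrt{q+1}\,\varrho^q$. By the definition of the pairing,
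\begin{equation}
\widetilde p(a)=p(\partial_y)\big[e^{a'y}H(y)\big]_{y=0}=\sum_q\frac{p^{(q)}(a')}{q!}H^{(q)}(0).
\end{equation}
Cauchy's estimate for $p$ now gives Eq.~(\ref{local}).\eop

Each component of $\widetilde p$ is a polynomial in $a$. By the lemma, $\widetilde p$ is thus a holomorphic $\ell^2$-valued function on $|a|<1/t$.

For the rest of this section take $t=1/100$, and let $\omega,\omega'$ denote twelfth roots of unity. Their disks are disjoint, so polynomials can tell them apart. Write $(1-x)^{-j/12}=\sum_qb_{jq}x^q$, where $0\le b_{jq}\le1$ for $0\le j\le11$, and set
\begin{equation}
\pi_{\omega',N}(s)=\frac1{12}\sum_{j=0}^{11}\Big(\frac s{\omega'}\Big)^j\sum_{q<N}b_{jq}(1-s^{12})^q .
\end{equation}
Its degree is below $12N$. The sum of the moduli of its coefficients, denoted $\|\cdot\|_1$, is at most $2^N$.

On $|s-\omega|\le0.0232$ we have $|1-s^{12}|\le1.0232^{12}-1<0.317$. There the complete series in $q$ equals $(s/\omega)^{-j}$, and the average over $j$ would then equal $\delta_{\omega\omega'}$. Bounding the omitted terms gives, on this disk,
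\begin{equation}
|\pi_{\omega',N}(s)-\delta_{\omega\omega'}|\le2\,(0.317)^N .
\label{sep}
\end{equation}

For a Hilbert-space-valued function $h(a)$, let $\mathcal T_{\omega,N}h$ be its Taylor polynomial of degree below $N$ at $\omega$, and let $\|h\|_*=\max_{|a|\le2}\|h(a)\|$. If $h$ is holomorphic and bounded by $M$ on $|a-\omega|\le d$, Cauchy's estimates give
\begin{align}
\|\mathcal T_{\omega,N}h\|_*&\le M(3/d)^N&&(d\le1),\label{tay1}\\
\|h-\mathcal T_{\omega,N}h\|_*&\le2M(3/d)^N&&(d\ge6).\label{tay2}
\end{align}

We now iterate. Let $R_0$ be a positive multiple of $4$, and let $R_i=133^iR_0$. Define polynomials $P_I$ and linear functionals $\Lambda_J$, labelled by strings of twelfth roots of unity, as follows. For the empty string, $P=1$ and $\Lambda h=h(0)$. For strings $I,J$ of length $i$,
\begin{equation}
P_{I\omega}=P_I\,\pi_{\omega,11R_i},\qquad
\Lambda_{J\omega}=\Lambda_J\circ\mathcal T_{\omega,7R_i/4}.
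\end{equation}
Using $\sum_{q<i}R_q<R_i/132$ and Eq.~(\ref{tay1}) with $d=1$, we find
\begin{gather}
\deg P_I\le R_i,\qquad\|P_I\|_1\le2^{R_i/12},\notag\\
\|\Lambda_Jh\|\le3^{R_i/75}\|h\|_* .
\label{size}
\end{gather}

Each $\Lambda_J$ is a finite combination of derivatives at one point. Applying it to $a\mapsto e^{aw^2/2}$ defines a function $F_J(w)$, and
\begin{equation}
T_{I,J}:=T(P_I,F_J)=\Lambda_J\widetilde P_I .
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \emph{There is an absolute constant $C_0$ such that, for all strings $I,J$ of length $i$,}
\begin{equation}
\|T_{I\omega',J\omega}-\delta_{\omega\omega'}T_{I,J}\|\le C_0\,(0.9)^{R_i}.
\label{step}
\end{equation}

\emph{Proof.} Write $R=R_i$, $\mathcal T=\mathcal T_{\omega,7R/4}$ and $p=P_I(\pi_{\omega',11R}-\delta_{\omega\omega'})$. The difference in Eq.~(\ref{step}) equals
\begin{equation}
\Lambda_J\mathcal T\widetilde p+\delta_{\omega\omega'}\Lambda_J(\mathcal T\widetilde P_I-\widetilde P_I).
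\end{equation}
We bound both terms with Eq.~(\ref{size}), noting that $2^{1/12}3^{1/75}<1.08$.

For $|a-\omega|\le0.003$ we have $|a'-a|<0.00011$ and $\varrho<0.02007$. The disk of Lemma 1 with $\varrho'=0.02009$ then lies in $|s-\omega|\le0.0232$. By Eqs.~(\ref{sep}) and (\ref{tay1}), the first term is at most an absolute constant times
\begin{equation}
\big(1.08\times1.0232\times0.317^{11}\times1000^{7/4}\big)^R<0.65^R .
\end{equation}

For $|a-\omega|\le50$ we have $|a'|+\varrho=|a|/(1-t|a|)+t<104.1$. The disk with $\varrho'=\varrho+1/2$ lies in $|s|\le105$. By Eq.~(\ref{tay2}), the second term is at most an absolute constant times
\begin{equation}
\big(1.08\times105\times0.06^{7/4}\big)^R<0.83^R .
\end{equation}
Adding the two bounds proves the lemma.\eop

Finally, we need the norms of the physical vectors. We have $2^qq!/\sqrt{(2q)!}\le\sqrt{2q+1}$, and the Fock norm of $e^{aw^2/2}$ is $(1-|a|^2)^{-1/4}$. If $\beta^2<1/2$, Eq.~(\ref{size}) gives
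\begin{align}
\|P_I^\alpha\|&\le2^{R_i/12}\sqrt{2R_i+1}\,\max(1,\alpha)^{2R_i}\le e^{\gamma R_i},\notag\\
\|F_J^\beta\|&\le3^{R_i/75}(1-4\beta^4)^{-1/4}\le e^{\gamma R_i},
\label{norms}
\end{align}
with a constant $\gamma$ that depends only on the channel.

Each step thus multiplies the protected dimension by $12$ and the exponent in Eq.~(\ref{norms}) by $133$. The main result rests on the inequality $133<12^2$.

\section{RESULTS AND DISCUSSION}

We begin with pure loss. Here and in Result 2, the test is arranged so that a hidden state is useful for at most one setting. An exact form of this exclusion appears in Ref.~\cite{OneClick} for rank-one effects.

\medskip\noindent\textbf{Result 1.} \emph{Let $\nu=0$ and $0<\tau\le1$ in Eq.~(\ref{form}). Alice can steer Bob with $k$ measurements iff $k\tau>1$. Displaced on-off detection attains this threshold.}

\emph{Proof.} Necessity is known \cite{Lami,Masini,MRR}. If $k\tau\le1$, one splits the input into $k$ beams of transmissivity $\tau$ and performs one measurement on each, which is a joint measurement.

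Let $k\tau>1$. Choose distinct complex numbers $z_1,\dots,z_k$ with $|z_x|\le\epsilon\le1/2$. Take $Q_x=1-\ket{\sqrt\tau z_x}\bra{\sqrt\tau z_x}$, where the kets are coherent states. Since $\N(\ket1\bra1)=(1-\tau)\ket0\bra0+\tau\ket1\bra1$,
\begin{equation}
\bra1\N^\dagger(Q_x)\ket1\ge\tau-\epsilon^2 .
\end{equation}

Suppose that Eq.~(\ref{parent}) holds. The coherent input $\ket{z_x}$ never gives the outcome $Q_x$, so $M_S$ annihilates $e^{z_xw}$ whenever $x\in S$. For $x\ne x'$, the effect $M_{xx'}=\sum_{S\ni x,x'}M_S$ therefore annihilates
\begin{equation}
\frac{e^{z_xw}-e^{z_{x'}w}}{z_x-z_{x'}}=\ket1+\ket\xi ,
\end{equation}
where $\|\xi\|^2\le\sum_{n\ge2}n^2\epsilon^{2n-2}/n!\le3\epsilon^2$. Hence $\bra1M_{xx'}\ket1=\bra\xi M_{xx'}\ket\xi\le3\epsilon^2$. From $|S|\le1+\binom{|S|}2$ we obtain
\begin{equation}
k(\tau-\epsilon^2)\le\sum_S|S|\bra1M_S\ket1\le1+3\epsilon^2\binom k2 .
\end{equation}
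This is false for $\epsilon^2<2(k\tau-1)/(3k^2)$.\eop

Taking $k=n+1$ proves the conjecture of Ref.~\cite{MRR} on the larger range $\tau>1/(n+1)$.

The result also shows that the bound of Ref.~\cite{Chak} is tight for every $k\ge2$. That bound allows at most $kM-1$ single-mode parties to steer an $M$-mode node with $k$ settings each. Let the node hold halves of $M$ identical two-mode squeezed vacua. Send the other halves, together with vacua, through a Fourier interferometer with $kM-1$ ports. Each output is the partner of a collective node mode after pure loss $M/(kM-1)>1/k$, so each steers the node.

We turn to the main result.

\medskip\noindent\textbf{Result 2.} \emph{Every two-mode Gaussian state with $\zeta\le10^{-4}$ is steerable in both directions. In particular, an entangled pure two-mode Gaussian state stays two-way steerable when one mode crosses a thermal-loss channel with $\nu\le10^{-4}\tau$, for every $0<\tau\le1$.}

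\emph{Proof.} Since $\zeta$ is symmetric, one direction suffices. If $\tau>1/2+\nu$, Gaussian measurements work, and this covers singular $Y$. Otherwise $gv\ge1/2$. The identity $gv=v+\zeta(1-v)$ then gives $v>1/3$. With $t=1/100$ we have $\beta^2<0.03$, so Lemma 2 and Eq.~(\ref{norms}) apply.

\emph{Two registers.} Fix an integer $m\ge1$ with
\begin{equation}
0.05\times144^m>4\gamma\times133^{m+1},
\label{depth}
\end{equation}
and put $n=12^m$. We shall let $R_0\to\infty$. Constants in $O(\cdot)$ may depend on $m$ but not on $R_0$.

Consider strings of length $2m+1$. Their first $m$ letters label a basis of $\mathbb C^n$. For the last $m+1$ letters we keep $2n$ of the $12n$ possibilities, which label a basis of $\mathbb C^{2n}$. Let $D$ have rows $\bra{P_I^\alpha}$ and let $E$ have columns $\ket{F_J^\beta}$, for these $2n^2$ strings. Then
\begin{equation}
\|D\|,\|E\|\le\Theta:=\sqrt2\,n\,e^{\gamma R_{2m+1}} .
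\end{equation}

By Eq.~(\ref{element}), the operator $L_\kappa=\sqrt g\,DK_\kappa E$ on $\mathbb C^n\otimes\mathbb C^{2n}$ has entries $c_\kappa(T_{I,J})_\kappa$. Let $B_\kappa$ be the corresponding $n\times n$ matrix for strings of length $m$. Summing Eq.~(\ref{step}) over all steps, and over the last $m+1$ steps, gives respectively
\begin{align}
\sum_\kappa\|L_\kappa-\delta_{\kappa0}\,1\|^2&=O(0.9^{2R_0}),\label{coarse}\\
\sum_\kappa\|L_\kappa-B_\kappa\otimes1\|^2&=O(0.9^{2R_m}).\label{fine}
\end{align}
Both registers are protected, the second far more accurately than the first.

\emph{The measurements.} Write a vector of $\mathbb C^n\otimes\mathbb C^{2n}$ as a pair $\phi=(\phi_1,\phi_2)$ of $n\times n$ matrices, with the Hilbert-Schmidt norm $\|\cdot\|_2$. An operator $B\otimes1$ multiplies both matrices from the left.

Put $\epsilon=0.9^{R_m/2}$. Alice's settings are the $n\times n$ matrices $x$ with entries in $\epsilon\mathbb Z\cap[0,1/n]$. There are at least $(n\epsilon)^{-n^2}$ of them, and $\|x\|_2\le1$. With $\psi_x=(I,x)$, her effects are
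\begin{equation}
Q_x=\frac{D^\dagger\ket{\psi_x}\bra{\psi_x}D}{2n\Theta^2}.
\end{equation}
Since $\|\psi_x\|^2\le2n$, we have $0\le Q_x\le1$. Moreover,
\begin{equation}
E^\dagger\N^\dagger(Q_x)E=\frac1{2ng\Theta^2}\sum_\kappa L_\kappa^\dagger\ket{\psi_x}\bra{\psi_x}L_\kappa .
\label{pull}
\end{equation}

\emph{The inequality.} Let $\theta=\Tr\phi_1/n$. Define Hermitian forms $Z(\phi)=|\theta|^2$ and
\begin{equation}
Z_x(\phi)=|\theta|^2-4\|\phi_1-\theta I\|_2^2-\frac{16}{\epsilon^2}\|\phi_2-\phi_1x\|_2^2 .
\label{witness}
\end{equation}

For any $\phi$, at most one $Z_x(\phi)$ is positive. Indeed, $Z_x(\phi)>0$ implies that all singular values of $\phi_1$ exceed $|\theta|/2$ and that $\|\phi_2-\phi_1x\|_2<\epsilon|\theta|/4$. If this held for two settings $x\ne x'$, we would have
\begin{equation}
\epsilon|\theta|/2\le\|\phi_1(x-x')\|_2<\epsilon|\theta|/2 .
\end{equation}

Since also $Z_x\le Z$, the associated operators obey $\sum_{x\in S}\hat Z_x\le\hat Z$ for every set $S$. If Eq.~(\ref{parent}) holds, then
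\begin{align}
\sum_x\Tr[E\hat Z_xE^\dagger\N^\dagger(Q_x)]
&=\sum_S\Tr\Big[E^\dagger M_SE\sum_{x\in S}\hat Z_x\Big]\notag\\
&\le\Tr[E^\dagger E\hat Z]\le\Theta^2,
\end{align}
because $\Tr\hat Z=1/n$. By Eq.~(\ref{pull}), the absence of steering therefore implies
\begin{equation}
\sum_x\sum_\kappa Z_x(L_\kappa^\dagger\psi_x)\le8gn^5\exp(4\gamma\,133^{m+1}R_m).
\label{ineq}
\end{equation}

\emph{The violation.} The first two terms of Eq.~(\ref{witness}) make up a form that is independent of $R_0$ and equals $1$ at $\psi_x$. By Eq.~(\ref{coarse}), they contribute $1+O(0.9^{R_0})$ to the sum over $\kappa$.

The linear expression $\phi_2-\phi_1x$ vanishes on $(B_\kappa^\dagger\otimes1)\psi_x=(B_\kappa^\dagger,B_\kappa^\dagger x)$. By Eq.~(\ref{fine}), the last term thus contributes $O(\epsilon^{-2}0.9^{2R_m})=O(0.9^{R_m})$.

Both estimates are uniform in $x$. For large $R_0$, the left side of Eq.~(\ref{ineq}) is therefore at least
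\begin{equation}
\tfrac12(n\epsilon)^{-n^2}\ge\tfrac12n^{-n^2}\exp(0.05\times144^mR_m),
\end{equation}
where we used $\frac12\ln(10/9)>0.05$. By Eq.~(\ref{depth}), this violates Eq.~(\ref{ineq}) once $R_0$ is large enough.\eop

No outcome is discarded in this test. The loss enters only through $\gamma$, so it changes the required depth $m$ but not the noise tolerance. States with $\zeta\ge1$ are separable, and only the constant $10^{-4}$ can be improved.

If the parties may first apply heralded local operations, the tolerance is much larger.

\medskip\noindent\textbf{Result 3.} \emph{If $\zeta<1/2$, then for every $\epsilon>0$ there are local filtering operations that, with nonzero probability, turn one copy of the state into a two-qubit state of Bell fidelity at least $1-\epsilon$.}

\emph{Proof.} If $Y$ is singular, Alice first adds a little Gaussian noise, so we may assume Eq.~(\ref{form}). Choose $t>0$ with $\zeta\le t^2<1/2$. For real $a$ slightly below $1/t$,
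\begin{equation}
a'-\varrho=\frac a{1+ta}-t>0 .
\end{equation}
Let $\Delta$ be a closed disk about $a'$ with radius strictly between $\varrho$ and $a'$. Then $\Delta$ and $-\Delta$ are disjoint.

Let $F_\pm=q_\pm(w^2)e^{\pm aw^2/2}$ with polynomials $q_\pm$. Each $T(p,F_\pm)$ is a fixed finite combination of derivatives of $\widetilde p$ at $\pm a$. Lemma 1 near $\pm a$ and Cauchy's estimates give
\begin{equation}
\|T(p,F_\pm)\|\le C(F_\pm)\max_{\pm\Delta}|p| .
\label{runge}
\end{equation}

The distance $\|T(1,F_\pm)-T(1,1)\|$ is the Fock norm of $F_\pm(\sqrt t\,w)-1$. Since $ta<1$, the functions $F_\pm(\sqrt t\,w)$ of either sign range over the span of the even squeezed number states, which is dense in the even subspace. We can therefore fix $F_\pm$ to make this distance as small as we wish.

Runge's theorem next supplies polynomials $p_\pm$ arbitrarily close to $1$ on $\pm\Delta$ and to $0$ on $\mp\Delta$. By Eq.~(\ref{runge}), $T(p_i,F_j)$ is then arbitrarily close to $\delta_{ij}T(1,1)$ for $i,j\in\{+,-\}$.

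This remains true when $F_\pm$ are replaced by long Taylor polynomials. Indeed, each component of $T(s^q,F_\pm)$ involves at most one Taylor coefficient, so dominated convergence applies. The vectors $\ket{F_\pm^\beta}$ are now normalizable.

Let $D$ have rows $\bra{p_\pm^\alpha}$ and $E$ have columns $\ket{F_\pm^\beta}$. For $L_\kappa=\sqrt g\,DK_\kappa E$, the sum $\sum_\kappa\|L_\kappa-\delta_{\kappa0}1\|^2$ is arbitrarily small. Let $\Phi$ be a two-qubit Bell state. Since $\Psi$ has full Schmidt rank, a filter of Bob maps it arbitrarily close to the direction of $(E\otimes1)\Phi$. Alice applies $D/\|D\|$. Up to normalization, the output is then arbitrarily close to $\sum_\kappa(L_\kappa\otimes1)\ket\Phi\bra\Phi(L_\kappa^\dagger\otimes1)$, and hence to $\ket\Phi\bra\Phi$.\eop

This is quasi-distillation in the sense of Ref.~\cite{HHH}. It applies to states of full rank and needs one copy, whereas the general distillation theorem for Gaussian states \cite{Giedke} uses many.

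We now return to the GHZ state. Table~\ref{tab} and the three results give the following picture.

(i) For all $r>0$ and $\eta>0$, mode $A'$ steers $BC$ with $\lfloor1/\eta\rfloor+1$ settings and no fewer. The one-way boundary $\eta=1/2$ of Ref.~\cite{Deng} is the first of the thresholds $1/2,1/3,1/4,\dots$.

(ii) For all $r>0$, modes $B$ and $C$ steer each other with three settings and no fewer. At $\eta=1$ this holds for all six ordered pairs. In the laboratory frame the projections are onto displaced squeezed states.

(iii) If $(1-\eta)\sinh^2r\le10^{-4}$, every mode steers every other mode. For weak enough squeezing this holds at all losses.

(iv) If $(1-\eta)\sinh^2r<1/2$, every pair can be filtered arbitrarily close to a Bell state. At the value $r=0.339$ of Ref.~\cite{Deng}, $\sinh^2r<0.12$, so this covers every $\eta>0$.

At $r=0.339$, statement (iii) requires $\eta$ near one, but the standard linear qubit inequality \cite{CJWR} supplements it. Let $\mathbf S$ be the Pauli operators on the span of $\ket0$ and $\ket1$. For a unit vector $\mathbf n$, Alice measures $\{(1\pm O_{\mathbf n})/2\}$ with
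\begin{equation}
O_{\mathbf n}=n_1S_1+n_2S_2+n_3(2\ket0\bra0-1).
\end{equation}
For a positive $2\times2$ matrix $M$, the spherical average of $|\Tr(M\,\mathbf n\cdot\mathbf S)|$ is at most $\frac12\Tr M$. Joint measurability therefore bounds the average of $\Tr[\mathbf n\cdot\mathbf S\,\N^\dagger(O_{\mathbf n})]$ by $1$. Equation~(\ref{kraus}) gives the value $2(\tau+2\sqrt\tau)/(3g^2)$, so Alice steers Bob if
\begin{equation}
\tau+2\sqrt\tau>\tfrac32(1+\nu)^2 .
\label{qubit}
\end{equation}

For $B\to A'$ we have $0.497\le\tau\le0.5$ and $\nu(1+\nu-\tau)<0.06$, so $\nu<0.1$. The left side of Eq.~(\ref{qubit}) exceeds $1.90$ and the right side is below $1.82$. Thus $B$ and $C$ each steer $A'$ at every $\eta>0$.

For $A'\to B$ with $\eta\ge3/4$ we have $3/8\le\tau\le1/2$ and $\nu<0.023$. The left side exceeds $1.59$ and the right side is below $1.57$. In this range all six pairwise directions are steerable.

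These findings are consistent with the observations of Ref.~\cite{Deng}, which concern Gaussian measurements. They also give no attack on secret sharing based on two trusted quadratures, to which the monogamy relation \cite{Reid} still applies.

\section{CONCLUSION}

We have proved that two-mode Gaussian states with $\zeta\le10^{-4}$ are two-way steerable. At high loss, steering therefore tolerates noise of the same order as entanglement does. We have also obtained single-copy purification for $\zeta<1/2$ and the exact number of settings under pure loss. For the weakly squeezed GHZ state, every mode steers every other at any nonzero transmission.

Result 2 is an existence theorem. It uses an enormous number of settings, and its constant has not been optimized. We have not decided steerability on the whole range $10^{-4}<\zeta<1$. In particular, we have not settled unheralded steering from $A'$ to $B$ at $r=0.339$ and $\eta<3/4$. Any two-mode Gaussian state that is one-way steerable under all measurements must lie in that range of $\zeta$.

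\end{document}
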